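# Neutral-ionic phase transition: absence of a metallic state in the correlated mixed stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band calculations for TTF-CA suggest that the contracting crystal approaches a metallic state and escapes it by dimerizing. We examine this picture in the standard correlated model of a mixed stack, from which doubly ionized molecules are excluded. We prove that the Drude weight of the undoped infinite stack is exactly zero. This holds in the ground state and at any temperature, for all transfer integrals, site energies and finite-range interactions, the transition point included. The proof rests on the separate conservation of spin at each level of the local polarization. For rings of $N$ cells at a continuous transition, the low-lying energies vary with the magnetic flux by only $o(1/N)$. Consequences for the mechanism of the transition are discussed.

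## I. Introduction

Crystals built from stacks of alternating donor (D) and acceptor (A) molecules can undergo a neutral-ionic transition (NIT). The best known case is TTF-CA, in which the charge transfer (CT) jumps and the stacks dimerize near 81 K [1,2].

Oison *et al.* [3] calculated the bands of TTF-CA at 300, 90 and 40 K. They found that thermal contraction almost closes the gap, and proposed that the structural transition is the way in which the crystal avoids becoming a metal. In support they cited a study of the modified Hubbard model [4] by Anusooya-Pati *et al.* [5], who inferred from finite rings that the rigid stack is metallic at the NIT. With D$^{2+}$ and A$^{2-}$ excluded, the charge stiffness was estimated at 60% of the free-electron value.

Other work points in a different direction. Weak-coupling bosonization predicts two transitions enclosing a spontaneously dimerized phase [6]. Density-matrix renormalization supports this scenario and finds that an exciton softens while the one-particle gap remains open [7,8]. A recent truncated expansion for coupled stacks agrees [9]. Brune *et al.* [10] argued that the critical point should not be called metallic, but regarded its Drude weight as ill defined. These conclusions rely on approximations or on extrapolation at chosen parameters. An exact dimerized ground state is known for specially tuned interactions [11]. We know of no exact result on the metallic state for general parameters.

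Here we prove that the stack is never a metal in Kohn's sense [12]: its Drude weight vanishes identically. The difficult case is the ground state at a critical point, where no excitation gap is available.

We draw on several known ideas. The model belongs to the pair-flip family [13], whose many conserved quantities have been studied algebraically and in connection with slow thermalization [14]. The level spins used below are quantities of this kind. Bounding a stiffness with a corrected twist follows Leggett, and Kipnis and Varadhan [15]. Our notion of a pinned polarization is that of Aizenman, Goldstein and Lebowitz [16]. The new step is to show that a nonzero Drude weight would violate the monogamy [17] of spin singlets.

Section II defines the model and the Drude weight. Section III gives the proof for the infinite stack. Section IV treats rings and the level crossing by which the NIT is usually located.

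## II. Model and definitions

### A. Hamiltonian

Donors occupy the odd sites and acceptors the even sites. Each molecule is either neutral, $|0\rangle$, or a spin-$\frac12$ ion, $|{\uparrow}\rangle$ or $|{\downarrow}\rangle$. We write $n_j=0,1$ for its ionicity, $q_j=(-1)^{j+1}n_j$ for its charge and $\mathbf S_j$ for its spin. Bond $j$ joins sites $j$ and $j+1$. An electron transfer across it creates a singlet,

$$b_j^\dagger=\big(|{\uparrow_D\downarrow_A}\rangle-|{\downarrow_D\uparrow_A}\rangle\big)\langle 00| .$$

The usual Hamiltonian [4,5,8] is

$$H=-\sum_j t_j(b_j+b_j^\dagger)+\Gamma\sum_j n_j+\sum_{i<j}V_{ij}q_iq_j . \tag{1}$$

We allow a larger class. Let $\mathcal A$ be the algebra of polynomials in the $b_j$, $b_j^\dagger$ and $n_j$. Each molecule may also carry finitely many vibrational levels, whose operators are then included in $\mathcal A$. Let $\tau$ be the translation by an even number $p$ of sites. We consider any

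$$H=\sum_m\tau^m(H_0),\qquad H_0=H_0^\dagger\in\mathcal A . \tag{2}$$

This covers lattice contraction, periodic distortions, finite-range Coulomb terms, nearest-neighbor exchange, and Peierls or Holstein couplings.

### B. Heights and levels

We attach an integer *height* to each bond by $h(j)-h(j-1)=q_j$. Up to a sign and an additive constant, this is the local polarization. An ion at site $j$ lies at the half-integer *level* $k=[h(j-1)+h(j)]/2$. For the sites $a<j\le b$, we define

$$\mathbf S_k(a,b)=\sum_{\substack{a<j\le b\\ \text{ion at level }k}}\mathbf S_j . \tag{3}$$

The operator $b_j^\dagger$ changes only $h(j)$, and the two ions of the singlet it creates lie at the same level. Hence *an element of $\mathcal A$ supported in an interval conserves the total spin of each level in that interval.*

A *configuration* specifies the charge and $S^z$ of every molecule. A *move* is a change of configuration on consecutive sites which preserves their total charge and the $S^z$ of each level. It changes only the heights of the bonds between these sites. Elements of $\mathcal A$ connect configurations only through moves. The same is true with $x$ in place of $z$.

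### C. Drude weight

Let $\omega$ be a $\tau$-invariant ground state or thermal (KMS) state of the infinite stack. We use the following standard facts [18].

- The state is stationary, and $\omega([O,[H,O]])\ge0$ for Hermitian $O$.
- It is a mixture of $\tau$-ergodic equilibrium states, or pure phases. In a pure phase, spatial averages of local observables have vanishing variance.
- After a time $s$, a local operator has spread over a distance $O(|s|)$, up to exponentially small tails (Lieb–Robinson bound [19]).

We call $\omega$ *uncharged* if almost all its pure phases have zero mean charge. This excludes only doping and separation into oppositely charged macroscopic regions.

Consider formal sums $F=\sum_m\tau^m(F_0)$ with $F_0=c\,h(0)+f$. Here $c$ is real and $f$ is Hermitian, charge conserving and local up to exponential tails. Commutators of $h(0)$ with such operators are well defined. The sum $X=\sum_m h(mp)$ is, up to a sign, the dipole moment. With $\dot G=i[H,G]$, we set

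$$(F,G)=\omega([F,[H_0,G]])=\omega(i[\dot G_0,F])=\omega(i[\dot G,F_0]). \tag{4}$$

The three expressions agree by translation invariance.

This form is symmetric, nonnegative and invariant under time evolution. To see this, put

$$F^L=\sum_{0<m\le L}\tau^m(F_0)-\sum_{L<m\le2L}\tau^m(F_0),$$

which is a true operator because it contains only height differences. Then $(F,G)=\lim\omega([F^L,[H,G^L]])/2L$, and the three properties follow from the first fact above and the Jacobi identity. We write $\|F\|^2=(F,F)$.

By Kubo's formula, $(X,X(s))$ is the linear response of the current at time $s$ to a uniform field pulse. Its persistent part is the Drude weight,

$$\mathcal D=\lim_{T\to\infty}(X,X_T),\qquad X_T=\frac1T\int_0^T X(s)\,ds . \tag{5}$$

By von Neumann's ergodic theorem, $X_T$ converges in norm to the projection $X_\infty$ of $X$ on the time-invariant vectors of the completed space. Thus $\mathcal D=\|X_\infty\|^2\le\|X_T\|^2$.

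## III. Can the infinite stack be metallic?

The present section establishes our main result.

**Theorem.** *For every Hamiltonian (2) and every uncharged $\tau$-invariant ground state or thermal state, $\mathcal D=0$.*

The response in Eq. (5) is bounded and linear in $\omega$, so we may assume that $\omega$ is a pure phase. We first show that $\mathcal D$ vanishes if the height is pinned. We then show that $\mathcal D>0$ would itself pin the height.

### A. Local corrections to the dipole moment

**Lemma 1.** *If $F=\sum_m\tau^m(f)$ with $f$ local, then $(F,X_\infty)=0$.*

*Proof.* From Eq. (4),

$$\int_0^T(F,F(s))\,ds=\omega\big(i[f(T)-f,F]\big).$$

For a suitable velocity $v$, the terms of $F$ with $|m|>vT$ contribute $O(1)$. By the Schwarz inequality, the others contribute at most a constant times the standard deviation of $\sum_{|m|\le vT}\tau^m(f)$. In a pure phase this is $o(T)$. The projection of $F$ on the invariant vectors is therefore zero. ∎

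In particular, $\mathcal D$ does not depend on the positions assigned to the molecules within a cell. If $Y$ is $X$ plus any sum of local terms, then $\mathcal D=(Y,X_\infty)$, and hence

$$\mathcal D\le\|Y\|^2 . \tag{6}$$

Moreover, for each $\epsilon>0$ there is such a $Y$ with

$$\|Y-X_\infty\|<\epsilon,\qquad \dot Y_0\in\mathcal A . \tag{7}$$

Indeed, $X_T-X$ has the density $\int_0^T(1-s/T)\dot X_0(s)\,ds$, and $\dot X_0\in\mathcal A$. Restricting the time evolution to $n$ sites around the origin gives an element of $\mathcal A$. Successive restrictions differ by exponentially small operators. Since a density of range $n$ and operator norm $\delta$ gives a sum of norm $O(n\delta)$, it suffices to take first $T$ and then $n$ large.

We also need a bound for the case where $F_0$ is a function of the configuration. Split $H_0$ into finitely many pieces $H_\alpha$, each performing one move, and let $\Delta_\alpha F$ be the resulting change of $F$. Then $[F,[H_\alpha,F]]=-H_\alpha(\Delta_\alpha F)^2$, so that

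$$\|F\|^2\le C\sum_\alpha\omega\big((\Delta_\alpha F)^4\big)^{1/2}, \tag{8}$$

where $C$ depends only on $H_0$.

### B. Pinned heights

The state $\omega$ defines an ergodic probability distribution for the charges. We say that the height is *pinned* if its additive constant can be chosen, as a measurable and $\tau$-covariant function of the charges, so that $h$ becomes a stationary integer-valued sequence. No finite moment is required.

**Lemma 2.** *If the height is pinned, then $\mathcal D=0$.*

*Proof.* Choose a value which the pinned height takes on a positive fraction of the bonds. Sort $h(1),\dots,h(N)$ in increasing order. By the ergodic theorem, this value asymptotically fills the ranks between $s_0N$ and $s_3N$, for some $s_0<s_3$. Fix $s_0<s_1<s_2<s_3$, and let $Y_0$ be the mean of the heights with ranks between $s_1N$ and $s_2N$. Then $Y_0-h(0)$ is a local function of the charges.

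Let $H_0$ act on $n$ sites. One of its moves changes at most $n$ heights, each by at most $2n$. It therefore changes $O(N)$ translates of $Y_0$, each by $O(1/N)$.

Call a window of $N$ bonds regular if its heights with ranks between $s_1N-n$ and $s_2N+n$ are all equal. The translate of $Y_0$ belonging to a regular window does not change at all. Hence $|\Delta_\alpha Y|$ is at most a constant times the fraction of irregular windows among those affected. The probability of an irregular window tends to zero as $N\to\infty$, and Eqs. (6) and (8) give $\mathcal D=0$. ∎

### C. Spins of the outer levels

For an interval $(a,b]$, we define two heights:

- $M^+(a,b)$ is the smallest height $\ge\max[h(a),h(b)]$ above which all levels have $S^z_k(a,b)=0$.
- $M^-(a,b)$ is the largest height $\le\min[h(a),h(b)]$ below which all levels have $S^x_k(a,b)=0$.

The corresponding overshoots are

$$R^+=M^+-\max[h(a),h(b)],\qquad R^-=\min[h(a),h(b)]-M^- .$$

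A large overshoot provides a reference height which no local process can shift. The next lemma shows that a conductor cannot have such references.

**Lemma 3.** *If $\mathcal D>0$, then $\Pr[R^\pm(0,\ell)>r]\to0$ as $r\to\infty$, uniformly in $\ell=p,2p,\dots$*

*Proof.* We treat $R^+$ and write $M=M^+(0,\ell)$. For $R^-$, one reverses the heights and quantizes the spins along $x$. Since $R^+\le\ell$, we may assume $\ell>r$.

Let $\gamma(\xi,\eta)$ be the convolution of $\max[\min(\xi,\eta)-2,\,0]$ with a smooth probability density supported in $[-1,1]^2$. Put $G(\xi,\eta)=r\gamma(\xi/r,\eta/r)$. The first derivatives of $G$ are bounded and its second derivatives are $O(1/r)$. It vanishes, with its derivatives, when $\min(\xi,\eta)\le r$. The sum $\partial_1G+\partial_2G$ is nonnegative, and equals 1 when $\min(\xi,\eta)\ge3r$. We apply Lemma 1 to

$$f=G(\xi,\eta),\qquad \xi=M-h(0),\quad \eta=M-h(\ell).$$

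*(i) Effect of a move.* Consider a move on $n\le r/2$ sites. If it lies wholly inside or wholly outside $(0,\ell]$, it leaves $f$ unchanged.

Suppose that it straddles bond $0$ and changes $h(0)$ by $d$. All the heights involved, before and after, lie within $n$ of the unchanged height $h_*$ at the end of the move. The levels above $h_*+n$ are untouched, so $\max(M,h_*+n)$ is unchanged. Either $M$ is unchanged, or its old and new values are both at most $h_*+n$. In the second case, they exceed the old and new values of $h(0)$ by at most $2n\le r$, and $G$ vanishes for every combination. In both cases,

$$\Delta f=G(\xi-d,\eta)-G(\xi,\eta)=-d\,\partial_1G+O(n^2/r). \tag{9}$$

At bond $\ell$, the same holds with $\partial_2G$.

A move of $H_0$ thus changes a bounded number of translates of $f$ by bounded amounts. By Eq. (8), $F=\sum_m\tau^m(f)$ satisfies $\|F\|\le C_0$ for all large $r$, with $C_0$ independent of $r$ and $\ell$.

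*(ii) Overlap with the persistent current.* Fix $Y$ as in Eq. (7). The operator $\kappa=i[\dot Y,h(0)]$ is local, and $\omega(\kappa)=(X,Y)$. Applying Eq. (9) to the moves of $\dot Y$ gives

$$i[\dot Y,f]=-\kappa\,\partial_1G-\tau^{\ell/p}(\kappa)\,\partial_2G+O(1/r) \tag{10}$$

in operator norm, uniformly in $\ell$.

*(iii) Factorization.* Shifting an end of the interval from bond $j$ to bond $j+1$ leaves $\max[M,h(j),h(j+1)]$ unchanged. Thus $M$ changes by at most 1. It can change only if $\min(\xi,\eta)\le1$ before and after, and then $\partial_iG=0$. It follows that $\tau$ changes the operator $\partial_iG$ by $O(1/r)$ in norm.

In the expectation value of Eq. (10), we may therefore replace $\kappa$ by its average over $N$ translates, with an error $O(N/r)$. The variance of this average tends to zero with increasing $N$. Taking $r\to\infty$ and then $N\to\infty$, we obtain

$$(F,Y)=-(X,Y)\,\omega(\partial_1G+\partial_2G)+o(1),$$

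uniformly in $\ell$.

On the other hand, Lemma 1 gives $|(F,Y)|=|(F,Y-X_\infty)|\le C_0\epsilon$. Also $(X,Y)\ge\mathcal D-\epsilon\|X\|$. For small $\epsilon$, therefore,

$$\limsup_{r\to\infty}\,\sup_\ell\,\Pr[R^+\ge3r]\le\frac{C_0\,\epsilon}{\mathcal D-\epsilon\|X\|}.$$

Letting $\epsilon\to0$ ends the proof. ∎

### D. Monogamy of singlets

**Lemma 4.** *In an uncharged pure phase, the conclusion of Lemma 3 implies that the height is pinned.*

*Proof.* The spins commute with the charges. We may therefore condition on the whole sequence $c$ of charges and obtain, for almost every $c$, a quantum state of the spins. We denote its probabilities by $\Pr_c$. All bond indices in this proof are multiples of $p$.

One of the events $h(\ell)\ge h(0)$ and $h(\ell)\le h(0)$ has probability at least $1/2$ for infinitely many $\ell$. We treat the first case; the second follows by exchanging left and right.

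Choose $r$ such that $\Pr[R^\pm(0,\ell)>r]\le1/64$ for all $\ell$. By Markov's inequality, for infinitely many $\ell$ there is a set of sequences $c$, of probability at least $1/4$, on which

$$\Pr\nolimits_c[M^+(0,\ell)\le h(\ell)+r]\ge\tfrac78,\qquad \Pr\nolimits_c[M^-(0,\ell)\ge h(0)-r]\ge\tfrac78 . \tag{11}$$

We now define two functions of $c$:

- $U(y)$ is the least height $u$ such that $\Pr_c[M^+(a,y)\le u]\ge7/8$ for infinitely many $a<y$.
- $L(x)$ is the greatest height $u$ such that $\Pr_c[M^-(x,b)\ge u]\ge7/8$ for infinitely many $b>x$.

If there is no such height, the value is $+\infty$ or $-\infty$ respectively. Note that $U(y)\ge h(y)$ and $L(x)\le h(x)$.

By Eq. (11), translation invariance and Fatou's lemma, each function is finite with probability at least $1/4$. Shifting an end by $p$ sites changes $M^\pm$ by at most $p$, so finiteness is a translation-invariant event. By ergodicity, $U$ and $L$ are almost surely finite.

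We claim that

$$U(y)\ge L(x)\qquad\text{for all }x<y. \tag{12}$$

Otherwise there is a level $k$ with $h(y)\le U(y)<k<L(x)\le h(x)$. The height crosses this level an odd number of times in $(x,y]$, so this interval contains an odd number of ions at level $k$. By the definitions of $U$ and $L$, there are $a<x$ and $b>y$ such that

$$\Pr\nolimits_c[S_k^z(a,y)=0]\ge\tfrac78,\qquad \Pr\nolimits_c[S_k^x(x,b)=0]\ge\tfrac78 .$$

Each of $(a,y]$ and $(x,b]$ then contains an even number of ions at level $k$. The rotations

$$P_z=e^{i\pi S_k^z(a,y)},\qquad P_x=e^{i\pi S_k^x(x,b)}$$

consequently have eigenvalues $\pm1$, and their conditional expectation values are at least $3/4$. They share an odd number of spins $\frac12$, so they anticommute and $(P_z+P_x)^2=2$. This gives $3/2\le\sqrt2$, a contradiction, and Eq. (12) follows.

By Eq. (12), $W(x)=\inf_{y>x}U(y)$ is finite. It is nondecreasing, and $W(x)-h(x)$ is stationary. Since the mean charge is zero, $[W(x)-W(0)]/x\to0$ in probability. The increments of $W$ are stationary and nonnegative, so the ergodic theorem forces them to vanish. Hence $W$ is constant, and $h-W$ is a pinned height. ∎

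If $\mathcal D$ were positive, Lemmas 3 and 4 would pin the height and Lemma 2 would give $\mathcal D=0$. This proves the theorem. ∎

### E. Discussion

The physical content of the proof is as follows. A conducting chain needs a polarization which wanders without bound. Each large change of polarization leaves unpaired spins on the levels that it crosses. Unless these spins are screened, they pin the polarization. Conduction requires that they be screened both from the left and from the right, and a half-integer spin cannot form a singlet with two partners at once.

For independent electrons, by contrast, the uniform chain with equal site energies has all its optical weight in the Drude peak. This metallic point is absent from the whole class (2). It cannot be restored by the changes of transfer integral and site energies which accompany the contraction of TTF-CA [3].

The result is continuous under small violations of the conservation law. Suppose that finite-range terms of strength $\lambda$ are added, such as transfer between stacks or the effective $t^2/U$ terms due to virtual double ionization. The inequality $\mathcal D\le\|X_T\|^2$ remains valid in any dimension. At fixed $T$, its right side is continuous in the Hamiltonian and the state, by the Lieb–Robinson bound. Taking $\lambda\to0$ and then $T\to\infty$ shows that $\mathcal D\to0$ along any sequence of periodic equilibrium states with an uncharged limit. This remains true if $\Gamma$ is tuned to the transition along the sequence.

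## IV. Finite rings

The evidence for a metallic point came from rings [5], to which we now turn. We consider $N$ DA cells with zero total charge, threaded by a flux $\theta$. The energies are $E_0(\theta)\le E_1(\theta)\le\dots$, and $E_*=\min_\theta E_0(\theta)$. Periodic and antiperiodic electrons correspond to $\theta=0$ and $\pi$, in an order which depends on $N$.

### A. Flux dependence of the low-lying energies

We take Eq. (1) with uniform $t>0$, nearest-neighbor $V\ge0$ and $p=2$. The ground-state energy per site is $e(\Gamma)$, and its derivative is the ionicity.

**Corollary.** *Suppose that the ionicity is continuous at $\Gamma_c$. Then every periodic ground state at $\Gamma_c$ has $\mathcal D=0$. For rings with $\Gamma_N\to\Gamma_c$ and any fixed $C$, every energy with $\min_\theta E_n(\theta)\le E_*+C/N$ satisfies*

$$\max_\theta E_n(\theta)-\min_\theta E_n(\theta)=o(1/N). \tag{13}$$

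*Proof.* *(i) The ground states are uncharged.* After a rotation of the acceptor spins by $\pi$ about $y$, we have $b_j^\dagger=\sum_\sigma|\sigma\sigma\rangle\langle00|$. Every bond term is then a sum of terms $-B\otimes B$ with real matrices $B$.

For such an even ring with real on-site terms, the chessboard estimate [20] applies. It states that the ground-state energy is at least the average over $j$ of the energies obtained by giving every site the on-site term of site $j$.

Adding $\mu\sum_jq_j$ replaces $\Gamma$ by $\Gamma\pm\mu$ on the two sublattices. Using a ground state of mean charge $\bar q$ as a trial state, we find

$$e(\Gamma_c)+\mu\bar q\ge\tfrac12[e(\Gamma_c+\mu)+e(\Gamma_c-\mu)]=e(\Gamma_c)+o(\mu).$$

Hence $\bar q=0$ in every pure phase, and the theorem applies.

*(ii) One correction serves for all ground states.* Time invariance gives $\|X_{2T}\|\le\|X_T\|$. Along $T=2^m$, the continuous functions $\omega\mapsto\|X_T\|^2$ thus decrease to zero on the compact set of $\tau$-invariant ground states. By Dini's theorem, the convergence is uniform. Truncating as in Sec. III A, we obtain for each $\epsilon>0$ a single $Y=X+Z$ with $\|Y\|^2\le\epsilon$ in all these states. Here $Z$ is a sum of local terms.

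*(iii) The corrected twist.* We use $Y$ in the twist of Lieb, Schultz and Mattis [21]. With the flux spread evenly over the cells and $|\theta_0|\le\pi$, define

$$\tilde H(\theta)=e^{-i\theta Z/N}H(\theta_0+\theta)\,e^{i\theta Z/N}.$$

Its second-order term in $\theta$ is

$$\frac{\theta^2}{2N^2}\Big([Y,[H,Y]]+[[X,Z],H]\Big),$$

where the commutators with $X$ are taken term by term. The remainder is $O(|\theta|^3/N^2)$.

Let $\psi$ be any state with $\langle H(\theta_0)\rangle\le E_*+C/N$. As $N\to\infty$, all limit points of the translation averages of such states minimize the energy density. They are therefore ground states [18]. The zero-charge constraint costs only $O(1)$, since one can join a ground state on half of the ring to its charge-conjugate mirror image.

In these limit states, the first double commutator contributes at most $\epsilon$ per cell. The second contributes nothing, by stationarity. For bounded $\theta$ and large $N$, uniformly in $\psi$, we thus have

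$$E_*\le\langle\tilde H(\theta)\rangle\le\langle H(\theta_0)\rangle+\theta j_\psi+\epsilon\theta^2/N,$$

where $j_\psi$ is the first-order coefficient. The choice $\theta=\pm\epsilon^{-1/2}$ gives $|j_\psi|\le(C+1)\sqrt\epsilon/N$.

Finally, let $\theta_0$ minimize $E_n$, and let $\psi$ range over the span of the lowest $n+1$ eigenstates of $H(\theta_0)$. The min-max principle gives

$$E_n(\theta_0+\theta)\le E_n(\theta_0)+O(\sqrt\epsilon)/N\qquad(|\theta|\le\pi).$$

Since $\epsilon$ is arbitrary, Eq. (13) follows. ∎

### B. An identity valid for every size

For one choice of boundary condition, the flux dependence disappears completely.

**Proposition.** *If the boundary condition is periodic for one spin direction and antiperiodic for the other, the entire spectrum of the uncharged ring is independent of $\theta$.*

*Proof.* Place the flux and the extra sign on bond $0$. Transfer across this bond now creates the triplet $|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$. Each level of the ring contains an even number of ions, so $e^{i\pi S_k^x}=\pm1$. Call a level odd if this value is $-1$. Let $\Lambda$ be the number of odd levels above $h(0)$ minus the number below it.

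All generators of $\mathcal A$ other than the transfer across bond $0$ commute with $\Lambda$. That transfer moves $h(0)$ across one level. It also reverses the parity of this level, because the triplet is odd under the rotation. Whichever parity the level had before, $\Delta\Lambda=-\Delta h(0)$. Conjugation by $e^{\pm i\theta\Lambda}$ therefore removes the flux from the Hamiltonian. ∎

This proof uses neither periodicity nor a finite range. It applies with unscreened Coulomb forces, untruncated phonons and disorder. Applied to each stack, it also covers a three-dimensional crystal of stacks which exchange no electrons or spin.

### C. Discussion

A metal has a flux dependence of order $1/N$, which Eq. (13) excludes. The stiffness quoted in Ref. [5] was evaluated from the bond orders alone. These measure the total optical weight, which is only an upper bound on $\mathcal D$.

The NIT is commonly located by a crossing of two ground states of opposite inversion parity. It occurs for one of the two usual boundary conditions, at values $\Gamma_N$ which extrapolate to $-0.666\,t$ for $V=0$ [5]. If these crossings converge to a point of continuous ionicity, Eq. (13) applies to both energies and gives

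$$\max_\theta\,[E_1(\theta)-E_0(\theta)]=o(1/N)\qquad\text{at }\Gamma=\Gamma_N. \tag{14}$$

The ground state is then quasi-degenerate for *every* flux. At a band touching, changing the boundary condition opens a gap of order $t/N$. Equation (14) is instead the behavior expected of two dimerization patterns connected by weak tunneling. It supports the scenario of Refs. [6–9], although it does not prove long-range order.

## V. Conclusion

We have shown that an undoped mixed stack without doubly ionized molecules has no Drude weight. The result is exact for all couplings and temperatures, and it needs no assumption about gaps or about the universality class of the transition. It rules out the metallic point proposed for this model in Ref. [5] and invoked for TTF-CA in Ref. [3].

We have not proved a charge gap, and a vanishing Drude weight leaves room for dissipative conduction. Transfer between stacks and virtual double ionization are controlled only in the limit where they are small. In particular, the indirect gap of Ref. [3] closes with the help of a transverse integral of magnitude 0.028 eV, compared with 0.189 eV along the stack. We cannot exclude small pockets of carriers at that value.

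Within these limits, the results change the proposed mechanism of the NIT. Contraction brings the neutral and ionic states close in energy and may soften a CT excitation. It cannot drive the stack through a metallic state, even when the lattice is held rigid. Dimerization is therefore not needed to avoid a metal: the spins of the radical ions already forbid it.
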